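\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\cl}{cl}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\vx}{\mathbf x}
\newcommand{\bG}{\mathbb G}
\newcommand{\uB}{\underline B}

\title{A classification of activities expansions of the transition polynomial of a multimatroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

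\begin{abstract}
Merino, Moffatt and Noble expanded the weighted transition polynomial of a non-degenerate multimatroid as a sum over bases, with activity defined by one fixed ordering of the skew classes. We consider all rules that decide activity from a basis and a fundamental circuit, and determine exactly which of them make the expansion hold for every multimatroid on a given carrier. Each such rule comes from orderings that may vary with the basis, subject to explicit linear equations. A condition on pairs of transversals characterizes when the fractional coefficients in the expansion may be replaced by arbitrary weights, and in that case the transversals are partitioned into Boolean lattices. The non-degeneracy hypothesis is also removed.

We then solve the corresponding problem for the Tutte polynomial, by classifying the rules that give Crapo's interval partition for every matroid of a given rank. The rules we obtain include the decision-tree activities of Gordon and McMahon and of Courtiel. For some graphic matroids, decision trees account for a vanishing proportion of the resulting partitions.
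\end{abstract}

\section{Introduction}
The Tutte polynomial of a matroid $M$ with ground set $E$ and rank function $r$ is
\[ T(M;x,y):=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}.\]
Although this formula does not show it, the coefficients count bases. (Our matroid terminology follows~\cite{Oxley}.) For a basis $B$ and an element $e$, let $F(B,e)$ be the fundamental circuit of $e$ if $e\notin B$, and its fundamental cocircuit if $e\in B$. Given a total ordering of $E$, call $e$ \emph{active} if it is the least element of $F(B,e)$. Write $\act(B)$ for the set of active elements, and let $I(B)$ be the Boolean interval $\{B\sd J:J\subseteq\act(B)\}$.

\begin{theorem}[Tutte~\cite{Tutte}, Crapo~\cite{Crapo}]\label{thm:TC}
The intervals $I(B)$, for $B\in\cB(M)$, partition $2^E$, and
\begin{equation}\label{eq:tutte}
T(M;x,y)=\sum_{B\in\cB(M)}x^{|\act(B)\cap B|}\,y^{|\act(B)-B|}.
\end{equation}
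\end{theorem}

Activity can be defined in other ways. Gessel and Sagan~\cite{GS} used depth-first search, and Bernardi~\cite{Bernardi} used a tour of a spanning tree in an embedded graph. Gordon and McMahon~\cite{GM}, and later Courtiel~\cite{Courtiel}, allowed the ordering to depend on the basis through a decision tree. Courtiel showed that this covers the other definitions just mentioned, and conjectured that it covers every notion of activity for which Theorem~\ref{thm:TC} holds. T\'othm\'er\'esz~\cite{Toth} found a counterexample. This leaves the question of what the right class of activities is.

We study that question for Bouchet's multimatroids~\cite{Bouchet}, which include matroids and delta-matroids. Here the place of the Tutte polynomial is taken by the weighted transition polynomial $Q(Z;\vx,t)$ of Brijder and Hoogeboom~\cite{BH}. Morse~\cite{Morse} found an activities expansion for delta-matroids, and Merino, Moffatt and Noble proved the following common generalization of her result and~\eqref{eq:tutte}. The notation is explained in Sections~\ref{sec:mm} and~\ref{sec:tp}.

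\begin{theorem}[{Merino, Moffatt and Noble~\cite[Theorem~3.5]{MMN}}]\label{thm:MMN}
Fix a total ordering of the skew classes of a non-degenerate multimatroid $Z$. Call a skew class $\omega$ active for a basis $B$ if the fundamental circuit $C(B,\omega)$ exists and meets no smaller class. Then
\begin{equation}\label{eq:MMN}
Q(Z;\vx,t)=\sum_{B\in\cB(Z)}\ \prod_{\omega\notin\act(B)}\vx_{B_\omega}\prod_{\omega\in\act(B)}\Big(\vx_{B_\omega}+\frac{t\,\vx_{\uB_\omega}}{|\omega|-1}\Big).
\end{equation}
\end{theorem}

We allow any rule that decides whether $\omega$ is active from $B$ and $C(B,\omega)$. Our first main result, Theorem~\ref{thm:main1}, is a necessary and sufficient condition for such a rule to satisfy~\eqref{eq:MMN} for all multimatroids on a given carrier. No ordering is assumed, but it turns out that the rule must attach a total ordering $\prec_B$ to each transversal $B$. The condition is then an explicit system of linear equations, and Theorem~\ref{thm:MMN} is its constant solution.

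Our second main result, Theorem~\ref{thm:main2}, concerns the fractions in~\eqref{eq:MMN}. They may be replaced by arbitrary weights with the same sums, and in particular by zeros and ones, precisely when the following holds.
\begin{quote}
For distinct transversals $B$ and $B'$, the skew classes on which they differ cannot be partitioned into pairs that are ordered oppositely by $\prec_B$ and $\prec_{B'}$.
\end{quote}
For delta-matroids the conditions of the two theorems coincide. Corollary~\ref{cor:deg} extends both expansions to degenerate multimatroids.

In Section~\ref{sec:trees} we show that decision trees satisfy the displayed condition, and that there are far more solutions than decision trees can provide. In Section~\ref{sec:mat} we ask only that a rule work for matroids of a given rank. Our third main result, Theorem~\ref{thm:main3}, classifies these rules, and so supplies a replacement for Courtiel's conjecture. Section~\ref{sec:rg} gives an application to ribbon graphs.

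All three classifications concern rules that work for a whole class of objects. One might hope that every interval partition of an individual matroid comes from such a rule. Example~\ref{eg:u24} shows that this is false.

\section{Multimatroids}\label{sec:mm}
We use the notation of~\cite{MMN}. A \emph{carrier} $(U,\Omega)$ consists of a finite set $U$ and a partition $\Omega$ of $U$ into \emph{skew classes}. It is \emph{non-degenerate} if all classes have size at least two, and a \emph{$q$-carrier} if all have size $q$. Two distinct elements of one class form a \emph{skew pair}. A \emph{subtransversal} is a subset of $U$ containing no skew pair, and a \emph{transversal} is a subtransversal meeting every class. Let $\cT$ be the set of transversals. For $B,T\in\cT$ we write $T_\omega$ for the element of $T\cap\omega$, and put
\[D(B,T):=\{\omega\in\Omega:B_\omega\ne T_\omega\}.\]
For a statement $P$, we let $[P]$ be $1$ if $P$ is true and $0$ otherwise.

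A \emph{multimatroid} $Z$ on $(U,\Omega)$ is given by a function $r$ on subtransversals such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} on the subsets of any transversal, $r$ is the rank function of a matroid;
\item\label{R2} $r(S\cup\{u\})+r(S\cup\{v\})\ge 2r(S)+1$ whenever $\{u,v\}$ is a skew pair in a class that the subtransversal $S$ does not meet.
\end{enumerate}
The \emph{nullity} of a subtransversal $S$ is $n(S):=|S|-r(S)$, and $S$ is \emph{independent} if $n(S)=0$. \emph{Bases} are maximal independent subtransversals and \emph{circuits} are minimal dependent ones. The set of bases is $\cB(Z)$. A \emph{$q$-matroid} is a multimatroid on a $q$-carrier, and $2$-matroids are equivalent to delta-matroids (see~\cite[Section~5]{MMN}).

\begin{proposition}[{Bouchet~\cite[Propositions~5.4, 5.5 and~5.7]{Bouchet}}]\label{prop:bouchet}
In a multimatroid, the union of two circuits never contains exactly one skew pair, and the union of a basis and a skew class contains at most one circuit. If the carrier is non-degenerate, every basis is a transversal.
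\end{proposition}

If $B$ is a basis and $B\cup\omega$ contains a circuit, this is the \emph{fundamental circuit} $C(B,\omega)$. Its unique element outside $B$ is denoted by $\uB_\omega$.

For $T\in\cT$, let $N_T$ be the \emph{dual} of the matroid on $T$ given by~\ref{R1}. We identify $T_\omega$ with $\omega$, so that $N_T$ is a matroid on $\Omega$. It has rank $n(T)$, and its cocircuits correspond to the circuits of $Z$ contained in $T$.

\begin{example}\label{eg:ZM}
A matroid $M$ on $E$ determines a $2$-matroid $Z(M)$ with classes $\omega_e=\{\dot e,\bar e\}$ and $r(\dot X\cup\bar Y)=r_M(X)+r_{M^*}(Y)$; see~\cite[Example~2.11]{MMN}. Identify $A\subseteq E$ with the transversal $\dot A\cup\overline{E-A}$, and $e$ with $\omega_e$. Then $M$ and $Z(M)$ have the same bases, the classes met by $C(B,\omega_e)$ form $F(B,e)$, and $N_A=(M|A)^*\oplus M/A$.
\end{example}

The following multimatroids will serve as test cases.

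\begin{lemma}\label{lem:test}
Let $(U,\Omega)$ be a carrier.
\begin{enumerate}[label=(\roman*)]
\item For every $T\in\cT$ and every matroid $N$ on $\Omega$, some multimatroid on $(U,\Omega)$ has $N_T=N$.
\item Let $\mathcal C$ consist of one non-empty subtransversal, or of two subtransversals whose union contains at least two skew pairs. Then $\mathcal C$ is the set of circuits of a multimatroid on $(U,\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), regard $N^*$ as a matroid on $T$ and put $r(S):=r_{N^*}(S\cap T)+|S-T|$. Then~\ref{R1} is clear, and~\ref{R2} holds because every skew pair has an element outside $T$.

For (ii), put $r(S):=|S|-1$ if $S$ contains a member of $\mathcal C$, and $r(S):=|S|$ otherwise. A transversal contains at most one member of $\mathcal C$, which gives~\ref{R1}. If~\ref{R2} failed, there would be $C,C'\in\mathcal C$ with $u\in C\subseteq S\cup\{u\}$ and $v\in C'\subseteq S\cup\{v\}$. Their union would contain exactly one skew pair, which is impossible.
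\end{proof}

Let $N$ be a matroid on a set $E$ with a total ordering $\prec$. Its \emph{greedy basis} is
\[g(N,\prec):=\{e\in E: e\notin\cl_N(\{f:f\prec e\})\}.\]
Thus $e\in g(N,\prec)$ if and only if $e$ is the least element of some cocircuit. For any weights that strictly decrease along $\prec$, the greedy basis is the unique basis of maximum weight~\cite[Section~1.8]{Oxley}. Consequently each of its elements is least in its fundamental cocircuit, and $g(N^*,\prec)=E-g(N,\succ)$.

A pair $\{e,f\}$ is \emph{reversed} by two orderings if they disagree on it.

\begin{lemma}\label{lem:match}
Let $J=g(N,\prec)$ and $J'=g(N,\prec')$. Then $J\sd J'$ can be partitioned into pairs reversed by $\prec$ and $\prec'$, each having one element in $J$ and one in $J'$.
\end{lemma}
\begin{proof}
Write $e\lhd f$ if $e\prec f$ and $f\prec' e$. This relation is transitive. We may pass from $\prec$ to $\prec'$ by repeatedly interchanging an element $e$ with its immediate successor $f$, where $e\lhd f$. Such a step can remove only $e$ from the greedy basis and can add only $f$. So it either leaves the greedy basis unchanged or replaces $e$ by $f$.

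Following these replacements gives a bijection $\theta:J\to J'$ such that $\theta(e)=e$ or $e\lhd\theta(e)$ for each $e$. Starting from $e\in J-J'$, apply $\theta$ until an element $f\notin J$ is reached. As $\theta$ is injective and $e$ is not in its image, this process stops and defines a bijection $e\mapsto f$ from $J-J'$ to $J'-J$. By transitivity, $e\lhd f$.
\end{proof}

The proof of the next lemma cuts a polytope into translates of matroid polytopes. This device comes from the theory of matroid valuations~\cite{DF,EHL}.

\begin{lemma}\label{lem:span}
Let $z_e$, for $e\in E$, be non-zero real numbers. Call two total orderings of $E$ equivalent if $z_e=z_f$ for every pair $\{e,f\}$ that they reverse. Then, as $N$ ranges over the matroids on $E$, the functions
\[\varphi_N(\prec):=\prod_{e\in g(N,\prec)}z_e\]
span the space of real functions on total orderings that are constant on equivalence classes.
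\end{lemma}
\begin{proof}
Each $\varphi_N$ is constant on equivalence classes by Lemma~\ref{lem:match}. Let $V$ be their span.

Call a polytope in $\mathbb R^E$ \emph{good} if it is the base polytope of an integer-valued submodular function. We use the following standard facts~\cite{Edmonds,Fujishige}. Good polytopes have integer vertices. They are closed under Minkowski sums, integer translations, and non-empty intersections with half-spaces $p_e\le k$ or $p_e\ge k$, where $k\in\mathbb Z$. The good polytopes in $[0,1]^E$ are exactly the base polytopes $P(N)$ of matroids.

For a good polytope $P$, let $v(P,\prec)$ be its lexicographically greatest point, with coordinates read in the order $\prec$. This is a vertex. Put $\varphi_P(\prec):=\prod_e z_e^{v(P,\prec)_e}$. Then $\varphi_{P(N)}=\varphi_N$ and $\varphi_{P+P'}=\varphi_P\varphi_{P'}$.

We show that $\varphi_P\in V$ by induction on the sum of the widths of $P$ in the coordinate directions. If all widths are at most one, then $P$ is an integer translate of some $P(N)$, and $\varphi_P$ is a multiple of $\varphi_N$. Otherwise some hyperplane $p_e=k$, with $k\in\mathbb Z$, has points of $P$ strictly on both sides. It gives good polytopes $P^\le$, $P^\ge$ and $P^=$, each with a smaller sum of widths. Fix $\prec$, and suppose by symmetry that $v:=v(P,\prec)$ lies in $P^\ge$. Then $v(P^\ge,\prec)=v$. For $p\in P^\le$, the segment from $p$ to $v$ meets $P^=$ in a point that is lexicographically at least $p$. So $v(P^\le,\prec)=v(P^=,\prec)$. Hence $\varphi_P=\varphi_{P^\le}+\varphi_{P^\ge}-\varphi_{P^=}\in V$.

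It follows that $V$ is closed under multiplication. It contains the constants, as $N$ may have rank zero. If $z_e\ne z_f$ and $N$ has bases $\{e\}$ and $\{f\}$, then $[e\prec f]=(\varphi_N(\prec)-z_f)/(z_e-z_f)$. The indicator function of an equivalence class is a product of such functions, so it lies in $V$.
\end{proof}

\section{The transition polynomial}\label{sec:tp}
Given a variable $\vx_u$ for each $u\in U$, put $\vx_T:=\prod_{u\in T}\vx_u$. The \emph{weighted transition polynomial} of $Z$ is
\[Q(Z;\vx,t):=\sum_{T\in\cT}t^{n(T)}\vx_T.\]
Until Corollary~\ref{cor:deg} we fix a non-degenerate carrier $(U,\Omega)$.

\subsection{Activity rules}
\begin{definition}
A \emph{rule} is a set $R$ of pairs $(B,C)$, where $B$ is a transversal and $C$ is a subtransversal with $|C-B|=1$. For a basis $B$ of a multimatroid on $(U,\Omega)$, a class $\omega$ is \emph{active} if $C(B,\omega)$ exists and $(B,C(B,\omega))\in R$. The set of active classes is $\act(B)$.
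\end{definition}

Borrowing a term from~\cite{Courtiel}, an \emph{order map} assigns a total ordering $\prec_B$ of $\Omega$ to each $B\in\cT$. Its rule consists of the pairs $(B,C)$ for which $C-B$ lies in the $\prec_B$-least class met by $C$.

\begin{proposition}\label{prop:order}
If a rule $R$ satisfies~\eqref{eq:MMN} for every multimatroid on $(U,\Omega)$, then it is the rule of a unique order map.
\end{proposition}
\begin{proof}
For distinct classes, write $\omega\to_B\omega'$ if there is $(B,C)\in R$ with $C-B\subseteq\omega$ and $B_{\omega'}\in C$. Suppose that $\omega\to_B\omega'$ and $\omega'\to_B\omega$, witnessed by $C$ and $C'$. Then $C\cup C'$ contains two skew pairs, so Lemma~\ref{lem:test} gives a multimatroid whose circuits are $C$ and $C'$. In it, $B$ is a basis for which $\omega$ and $\omega'$ are active. Form $T$ from $B$ by substituting $\uB_\omega$ and $\uB_{\omega'}$ for $B_\omega$ and $B_{\omega'}$. Then $t^2\vx_T$ has a positive coefficient on the right of~\eqref{eq:MMN}. But $T$ contains neither circuit, so $n(T)=0$. This contradiction shows that $\to_B$ is antisymmetric.

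Now fix a non-empty set $F\subseteq\Omega$, and write $T_F:=\{T_\omega:\omega\in F\}$. Comparing coefficients of $t\vx_T$ in~\eqref{eq:MMN}, for the multimatroid whose only circuit is $T_F$, gives
\[\sum_{\omega\in F}\ \sum_{B:\,D(B,T)=\{\omega\}}\frac{[(B,T_F)\in R]}{|\omega|-1}=1.\]
For $\omega\in F$, let $a(B,\omega)$ be the proportion of elements $u\in\omega-\{B_\omega\}$ with $(B,B_{F-\{\omega\}}\cup\{u\})\in R$. Summing over $T$ gives
\[\sum_{B\in\cT}\sum_{\omega\in F}a(B,\omega)=|\cT|.\]
If $a(B,\omega)>0$, then $\omega\to_B\omega'$ for all other $\omega'\in F$. So, for each $B$, at most one of the numbers $a(B,\omega)$ is positive. None exceeds one, and therefore one of them equals one and the rest are zero.

Taking $|F|=2$ shows that $\to_B$ is a tournament, and taking $|F|=3$ shows that it is transitive. Call this total ordering $\prec_B$. For every $F$, the class with $a(B,\omega)=1$ is the $\prec_B$-least member of $F$. Thus $R$ is the rule of this order map. Uniqueness follows from the case $|F|=2$.
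\end{proof}

The next lemma converts statements about activity into statements about greedy bases. It will take the place of deletion and contraction.

\begin{lemma}\label{lem:key}
Let $Z$ be a multimatroid on $(U,\Omega)$, let $B,T\in\cT$, and let $\prec$ be a total ordering of $\Omega$. Put $J:=D(B,T)$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $B$ is a basis and, for each $\omega\in J$, the circuit $C(B,\omega)$ exists, has $\prec$-least class $\omega$, and contains $T_\omega$.
\item $J=g(N_T,\prec)$.
\end{enumerate}
When they hold, $|J|=n(T)$.
\end{lemma}
\begin{proof}
Assume (a), and let $\omega\in J$. Suppose that $C(B,\omega)$ meets another class $\omega'\in J$. Then $\omega\prec\omega'$, so $C(B,\omega')$ misses $\omega$. The union of these two circuits then contains just one skew pair, namely $\{B_{\omega'},T_{\omega'}\}$, contrary to Proposition~\ref{prop:bouchet}. Hence $C(B,\omega)\subseteq T$, and $\omega$ is least in a cocircuit of $N_T$. So $J\subseteq g(N_T,\prec)$. Since $T\cap B$ is independent, $|g(N_T,\prec)|=n(T)\le|J|$. This proves (b) and the last assertion.

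Assume (b). Then $T\cap B$ is a basis of the matroid on $T$. For $\omega\in J$, the fundamental cocircuit of $\omega$ in $N_T$ gives a circuit $C_\omega\subseteq(T\cap B)\cup\{T_\omega\}$ of $Z$ with least class $\omega$. Add the elements $B_\omega$, for $\omega\in J$, to $T\cap B$ one at a time. At each step, adding $T_\omega$ would not raise the rank, because of $C_\omega$. So adding $B_\omega$ does raise it, by~\ref{R2}. Thus $B$ is a basis and $C(B,\omega)=C_\omega$.
\end{proof}

A \emph{weighting} $\kappa$ assigns a real number $\kappa(u,v)$ to each ordered skew pair, so that $\sum_v\kappa(u,v)=1$ for every $u$. The \emph{uniform} weighting takes the value $1/(|\omega|-1)$ on pairs from $\omega$. With this weighting, \eqref{eq:MMN} is the identity
\begin{equation}\label{eq:weighted}
Q(Z;\vx,t)=\sum_{B\in\cB(Z)}\ \prod_{\omega\notin\act(B)}\vx_{B_\omega}\prod_{\omega\in\act(B)}\big(\vx_{B_\omega}+t\,\kappa(\uB_\omega,B_\omega)\,\vx_{\uB_\omega}\big).
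\end{equation}
Given an order map, a matroid $N$ on $\Omega$ and a transversal $T$, define
\[c_\kappa(N,T):=\sum_{B\in\cT}[D(B,T)=g(N,\prec_B)]\prod_{\omega\in D(B,T)}\kappa(T_\omega,B_\omega).\]

\begin{corollary}\label{cor:c}
The rule of an order map satisfies~\eqref{eq:weighted} for every multimatroid on $(U,\Omega)$ if and only if $c_\kappa(N,T)=1$ for all $N$ and $T$.
\end{corollary}
\begin{proof}
Expand the products. By Lemma~\ref{lem:key}, the right side of~\eqref{eq:weighted} is $\sum_T c_\kappa(N_T,T)\,t^{n(T)}\vx_T$. Now apply Lemma~\ref{lem:test}(i).
\end{proof}

\subsection{The activities expansions}
A \emph{frame} is a set $S\subseteq\Omega$ together with an ordered skew pair $(a_\omega,b_\omega)$ from each $\omega\in S$. Its \emph{sign function} on $\cT$ is
\[\varepsilon(B):=\prod_{\omega\in S}\big([B_\omega=a_\omega]-[B_\omega=b_\omega]\big).\]
Two classes are \emph{$S$-alike} if both lie outside $S$, or both lie in $S$ and have the same size. Two total orderings of $\Omega$ are \emph{$S$-equivalent} if every pair that they reverse is $S$-alike.

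\begin{definition}
An order map is \emph{balanced} if
\[\sum_{B\in\cT:\ \prec_B\,\in\,\pi}\varepsilon(B)=0\]
for every frame with $S\ne\emptyset$ and every $S$-equivalence class $\pi$.
\end{definition}

When $S\neq\emptyset$ we have $\sum_{B\in\cT}\varepsilon(B)=0$. So constant order maps are balanced, and our first main result contains Theorem~\ref{thm:MMN}.

\begin{theorem}\label{thm:main1}
Let $(U,\Omega)$ be a non-degenerate carrier. A rule satisfies~\eqref{eq:MMN} for every multimatroid on $(U,\Omega)$ if and only if it is the rule of a balanced order map.
\end{theorem}
\begin{proof}
Write $c$ for $c_\kappa$ with $\kappa$ uniform. By Proposition~\ref{prop:order} and Corollary~\ref{cor:c}, we must show that an order map is balanced if and only if $c(N,T)=1$ for all $N$ and $T$.

Take a frame and write $\varepsilon(T)=\prod_{\omega\in\Omega}h_\omega(T_\omega)$, where $h_\omega(u)=[u=a_\omega]-[u=b_\omega]$ for $\omega\in S$ and $h_\omega=1$ otherwise. The average of $h_\omega$ over $\omega-\{u\}$ is $z_\omega h_\omega(u)$, where
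\[z_\omega:=\begin{cases}-1/(|\omega|-1)&\text{if }\omega\in S,\\ 1&\text{if }\omega\notin S.\end{cases}\]
Interchanging the sums over $T$ and $B$ therefore gives
\begin{equation}\label{eq:fourier}
\sum_{T\in\cT}\varepsilon(T)\,c(N,T)=\sum_{B\in\cT}\varepsilon(B)\prod_{\omega\in g(N,\prec_B)}z_\omega=\sum_{B\in\cT}\varepsilon(B)\,\varphi_N(\prec_B).
\end{equation}

The possible functions $h_\omega$ span $\mathbb R^\omega$, so the sign functions of frames span $\mathbb R^{\cT}$. Hence $c(N,\cdot)$ is identically one if and only if \eqref{eq:fourier} equals $\sum_T\varepsilon(T)$ for every frame. For $S=\emptyset$ this is automatic. For $S\ne\emptyset$ it says that $\sum_B\varepsilon(B)\varphi_N(\prec_B)=0$.

Finally, $z_\omega=z_{\omega'}$ exactly when $\omega$ and $\omega'$ are $S$-alike. By Lemma~\ref{lem:span}, the functions $\varphi_N$ have the same span as the indicator functions of the $S$-equivalence classes. So these equations hold for all $N$ and all frames with $S\ne\emptyset$ if and only if the order map is balanced.
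\end{proof}

\begin{example}\label{eg:latin}
Identify each class of a $q$-carrier with $\mathbb Z_q$, and let $\prec_B$ be an arbitrary function of $\sum_\omega B_\omega\in\mathbb Z_q$. This order map is balanced. If $S=\Omega$, there is only one $S$-equivalence class. If $\emptyset\neq S\ne\Omega$, varying $B$ on a class outside $S$ preserves $\varepsilon(B)$ and produces each sum once. So $\varepsilon$ adds up to zero over the transversals with any given sum.
\end{example}

\subsection{Arbitrary weights and partitions}
A \emph{successor map} is a function $s:U\to U$ such that $\{u,s(u)\}$ is a skew pair for every $u$. For a basis $B$, let $H_s(B)$ be the set of transversals obtained by replacing $B_\omega$ by $\uB_\omega$ on any subset of
\[\{\omega\in\act(B):s(\uB_\omega)=B_\omega\}.\]
This is a Boolean lattice containing $B$. For $Z(M)$ it is the interval $I(B)$.

\begin{definition}
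An order map is \emph{reversal-free} if there are no distinct transversals $B$ and $B'$ such that $D(B,B')$ can be partitioned into pairs reversed by $\prec_B$ and $\prec_{B'}$.
\end{definition}

This condition, and the use of injectivity in the next proof, are modelled on Szab\'o and Welzl's criterion for unique sink orientations of cubes~\cite{SW}.

\begin{theorem}\label{thm:main2}
For an order map on a non-degenerate carrier $(U,\Omega)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The order map is reversal-free.
\item The expansion~\eqref{eq:weighted} holds for every multimatroid on $(U,\Omega)$ and every weighting.
\item For every multimatroid $Z$ on $(U,\Omega)$ and every successor map $s$, each transversal lies in $H_s(B)$ for exactly one $B\in\cB(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a matroid $N$ on $\Omega$ and disjoint transversals $T$ and $Y$, let $\nu(N,T,Y)$ be the number of transversals $B\subseteq T\cup Y$ with $D(B,T)=g(N,\prec_B)$. We show that each statement is equivalent to $\nu$ being identically one.

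By Lemma~\ref{lem:key}, the number of bases $B$ with $T\in H_s(B)$ is $\nu(N_T,T,s(T))$. Every $Y$ disjoint from $T$ has the form $s(T)$, so Lemma~\ref{lem:test}(i) settles (iii).

Since $\sum_v\kappa(u,v)=1$, we have
\[c_\kappa(N,T)=\sum_{Y:\,Y\cap T=\emptyset}\nu(N,T,Y)\prod_{\omega\in\Omega}\kappa(T_\omega,Y_\omega).\]
This equals one if $\nu$ is identically one. For the weighting $\kappa(u,v)=[v=s(u)]$ it equals $\nu(N,T,s(T))$. So Corollary~\ref{cor:c} settles (ii).

Assume (i), and fix $N$, $T$ and $Y$. For a transversal $B\subseteq T\cup Y$, let $\psi(B)$ be the transversal in $T\cup Y$ that differs from $B$ exactly on $g(N,\prec_B)$. If $\psi(B)=\psi(B')$, then
\[D(B,B')=g(N,\prec_B)\sd g(N,\prec_{B'}).\]
By Lemma~\ref{lem:match} this set can be partitioned into reversed pairs, so $B=B'$. Thus $\psi$ is an injection from a finite set to itself, and $\nu(N,T,Y)=|\psi^{-1}(T)|=1$.

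Suppose instead that $B\ne B'$ and that $D(B,B')$ is partitioned into pairs $\{\alpha_i,\beta_i\}$ with $\alpha_i\prec_B\beta_i$ and $\beta_i\prec_{B'}\alpha_i$. Let $N$ be the direct sum of copies of $U_{1,2}$ on these pairs and loops on the other classes. Let $T$ agree with $B'$ on the classes $\alpha_i$ and with $B$ elsewhere. Then $D(B,T)=g(N,\prec_B)$ and $D(B',T)=g(N,\prec_{B'})$. These two sets are disjoint, so some $Y$ disjoint from $T$ has $B\cup B'\subseteq T\cup Y$. Hence $\nu(N,T,Y)\ge2$.
\end{proof}

In particular, reversal-free order maps are balanced. The converse fails for $q$-carriers with $q\ge3$ and $|\Omega|\geq 2$. Indeed, by changing both of two given coordinates we can change the sum in Example~\ref{eg:latin} by any amount, so that order map is reversal-free only when it is constant. A $2$-carrier, on the other hand, has just one weighting, and we obtain the following extension of Morse's expansion for delta-matroids.

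\begin{corollary}
A rule on a $2$-carrier satisfies~\eqref{eq:MMN} for every $2$-matroid on that carrier if and only if it is the rule of a reversal-free order map.
\end{corollary}

Now let $Z$ be a multimatroid on an arbitrary carrier. Enlarge the carrier by adding one new element to each class of size one. By~\ref{R2}, a basis $B$ of $Z$ misses only classes of size one. Complete it to a transversal $B^+$ using their new elements. Given an order map on the enlarged carrier, call $\omega$ active for $B$ if $C(B,\omega)$ exists and has $\prec_{B^+}$-least class $\omega$.

\begin{corollary}\label{cor:deg}
Suppose that the order map is balanced and $\kappa$ is uniform, or that the order map is reversal-free and $\kappa$ is any weighting of the enlarged carrier. Then
\[Q(Z;\vx,t)=\sum_B\ \prod_{\substack{\{u\}\in\Omega\\ u\notin B}}t\vx_u\prod_{\omega\notin\act(B)}\vx_{B_\omega}\prod_{\substack{\omega\in\act(B)\\ \omega\cap B\ne\emptyset}}\big(\vx_{B_\omega}+t\,\kappa(\uB_\omega,B_\omega)\,\vx_{\uB_\omega}\big),\]
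where the sum is over the bases $B$ of $Z$ for which every class missed by $B$ is active.
\end{corollary}
\begin{proof}
The function $r(S\cap U)+|S-U|$ defines a non-degenerate multimatroid $Z^+$ with the same circuits as $Z$. Apply~\eqref{eq:weighted} to $Z^+$ and set the variables of the new elements to zero. The left side becomes $Q(Z;\vx,t)$. If a basis of $Z^+$ uses the element added to $\{u\}$, this class contributes $t\vx_u$ if it is active and zero otherwise. When all such classes are active, removing the new elements leaves a maximal independent set of $Z$. So the surviving terms are those displayed.
\end{proof}

\section{Decision trees}\label{sec:trees}
A \emph{two-ended decision tree} is a rooted tree in which each internal node carries a skew class and one of the words \emph{top} and \emph{bottom}. The children of a node are indexed by the elements of its class, and each class occurs exactly once on each path from the root to a leaf. A transversal $B$ selects such a path. We form $\prec_B$ by following it and placing each class in the highest or the lowest unoccupied position, according to the word at its node. For matroids, the trees that use only the word \emph{top} give the activities of~\cite{Courtiel,GM}.

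\begin{proposition}\label{prop:tree}
The order map of a two-ended decision tree is reversal-free.
\end{proposition}
\begin{proof}
Let $\omega$ be the class at which the paths of distinct transversals $B$ and $B'$ separate. Then $\omega\in D(B,B')$, and all other members of $D(B,B')$ occur later on both paths. So they all lie below $\omega$ in both orderings, or all lie above it in both. None forms a reversed pair with $\omega$.
\end{proof}

\begin{example}
The $3$-matroid of~\cite[Example~2.10]{MMN} has sixteen bases. After renaming, its classes are $\omega_a=\{a_1,a_2,a_3\}$, $\omega_b=\{b_1,b_2,b_3\}$ and $\omega_c=\{c_1,c_2,c_3\}$, and its circuits are
\[a_2b_2,\quad a_2c_1,\quad b_2c_1,\quad a_1b_1c_2,\quad a_3b_3c_2,\quad a_3b_1c_3,\quad a_1b_3c_3.\]
Put $\omega_a$ at the bottom, followed by $\omega_b$ if $a_1\in B$ and by $\omega_c$ otherwise. Then $\omega_a$ is always active. The class $\omega_b$ is active only for $a_1b_1c_1$ and $a_1b_3c_1$, and $\omega_c$ only for $a_3b_2c_2$ and $a_3b_2c_3$. With all $\vx_u=1$, the expansion~\eqref{eq:MMN} gives $4(1+t/2)^2+12(1+t/2)=t^2+10t+16$, as computed in~\cite{MMN}.
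\end{example}

Even two-ended trees fall far short of Theorem~\ref{thm:main2}. The next construction adapts the use of perfect matchings to count unique sink orientations in~\cite{Matousek}. Let $M_k$ be the direct sum of copies of $U_{1,2}$ on $\{a_1,b_1\},\dots,\{a_k,b_k\}$. This is a graphic matroid.

\begin{proposition}\label{prop:count}
Reversal-free order maps give at least $(k/3)^{2^{k-1}}$ different partitions $\{I(B):B\in\cB(M_k)\}$. At most $16^{2^{k-1}}$ such partitions come from two-ended decision trees.
\end{proposition}
\begin{proof}
For a basis of $M_k$, exactly one element of each pair is active, namely the lesser one. For any set $A$ of elements, let $\chi(A)\in\{0,1\}^k$ record which $a_i$ lie in $A$.

Let $\mu$ be a perfect matching of the cube $\{0,1\}^k$. Define $\prec_A$ by listing the pairs in the order $1,\dots,k$, with $a_i\prec_A b_i$ if and only if the edge of $\mu$ at $\chi(A)$ has direction $i$. Suppose that $A\sd A'$ is non-empty and is partitioned into reversed pairs. These must be the pairs $\{a_i,b_i\}$ for $i$ in some set $L$. Then $\chi(A)$ and $\chi(A')$ differ exactly on $L$, and each $i\in L$ is the direction of $\mu$ at exactly one of them. So $|L|\le2$. If $|L|=1$, one of the two vertices is matched to the other but not conversely. If $|L|=2$, they are matched to the same vertex. Both are impossible, so the order map is reversal-free.

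As $\chi$ maps the bases bijectively onto the cube, the partition determines $\mu$. By the van der Waerden bound~\cite{Egorychev}, a $k$-regular bipartite graph with $m$ vertices on each side has at least $k^m m!/m^m\ge(k/3)^m$ perfect matchings. Taking $m=2^{k-1}$ gives the lower bound.

Let $p_k$ be the number of partitions coming from trees, so $p_0=1$. The root of a tree selects a pair and fixes its lesser element, in one of $2k$ ways. The branch taken by a basis determines its intersection with that pair. After the nodes for the other element of the pair are suppressed, each branch is a tree for $M_{k-1}$. So $p_k\le2k\,p_{k-1}^2$, and
\[\log_2p_k\le\sum_{j=1}^k2^{k-j}\log_2(2j)\le2^k\sum_{j\ge1}j2^{-j}=2^{k+1}.\qedhere\]
\end{proof}

\section{Matroids}\label{sec:mat}
A rule that need only work for matroids faces fewer tests, and it is defined only on sets of one size. The counting argument of Theorem~\ref{thm:main2} is then unavailable, and a further obstruction appears.

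Fix a finite set $E$ and an integer $\rho$ with $0\le\rho\le|E|$, and let $\cE$ be the set of $\rho$-subsets of $E$. We write $A\sd e$ for $A\sd\{e\}$. A \emph{triple} is a tuple $(B,e,F)$ with $B\in\cE$, $e\in F\subseteq E$, and $B\sd\{e,f\}\in\cE$ for all $f\in F-\{e\}$. A \emph{matroid rule} is a set $R$ of triples. For a basis $B$ of a rank-$\rho$ matroid on $E$, it defines
\[\act(B):=\{e\in E:(B,e,F(B,e))\in R\},\]
and hence $I(B)$. The rule is \emph{valid} if, for every such matroid, each subset of $E$ lies in $I(B)$ for exactly one basis $B$.

A family $(\prec_B)_{B\in\cE}$ of total orderings of $E$ \emph{induces} the matroid rule consisting of the triples in which $e$ is the $\prec_B$-least element of $F$. We consider two conditions on such a family.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There are no distinct $B,B'\in\cE$ such that $B\sd B'$ can be partitioned into pairs reversed by $\prec_B$ and $\prec_{B'}$, each having one element in $B$ and one in $B'$.
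\item\label{M2} There are no set $A$ and distinct elements $e_1,e_2,e_3$ such that $A\sd e_i\in\cE$ and $e_i\prec_{A\sd e_i}e_{i+1}$ for all $i$, with indices taken modulo $3$.
\end{enumerate}

\begin{proposition}\label{prop:nec}
Every valid matroid rule $R$ is induced by a family satisfying~\ref{M1} and~\ref{M2}.
\end{proposition}
\begin{proof}
For $e\ne f$, write $e\to_Bf$ if $(B,e,F)\in R$ for some $F$ containing $f$. Suppose that $e\to_Bf$ and $f\to_Be$, witnessed by $F$ and $F'$. Every bipartite graph between $B$ and $E-B$ is the fundamental graph of a binary matroid with basis $B$. So there is a matroid with $F(B,e)=F$ and $F(B,f)=F'$. In it, $B\sd\{e,f\}$ is a second basis lying in $I(B)$, contrary to validity. Thus $\to_B$ is antisymmetric.

If $F\neq\emptyset$ and the sets $A\sd e$, for $e\in F$, all lie in $\cE$, then they are the bases of a matroid in which $F(A\sd e,e)=F$. Since $A$ lies in exactly one interval,
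\begin{equation}\label{eq:one}
(A\sd e,e,F)\in R\quad\text{for exactly one }e\in F.
\end{equation}
Suppose that $B$ and $B'=B\sd\{e,f\}$ lie in $\cE$. Apply~\eqref{eq:one} with $F=\{e,f\}$, first to $A=B\sd e$ and then to $A=B\sd f$. With antisymmetry, this shows that either $e\to_Bf$ and $e\to_{B'}f$, or $f\to_Be$ and $f\to_{B'}e$. In particular, $\to_B$ orients the complete bipartite graph between $B$ and $E-B$.

Next, a triple $(B,e,F)$ lies in $R$ if and only if $e\to_Bf$ for all $f\in F-\{e\}$. One direction is the definition. For the other, if $(B,e,F)\notin R$, then~\eqref{eq:one} with $A=B\sd e$ gives $f\in F-\{e\}$ with $f\to_{B\sd\{e,f\}}e$, and so $f\to_Be$.

Suppose that $\to_B$ has a directed cycle. A shortest one has length four, since an arc joining vertices three steps apart would shorten a longer one. Let $K$ be its vertex set. Take the direct sum of $U_{2,4}$ on $K$, coloops on $B-K$, and loops elsewhere. For each basis $B'$, the sum of $(-1)^{|A\cap K|}$ over $A\in I(B')$ is zero if $\act(B')$ meets $K$, and is positive otherwise. But $\act(B)$ misses $K$, while the sum over all $A\subseteq E$ is zero. This contradiction shows that $\to_B$ extends to a total ordering $\prec_B$. These orderings induce $R$.

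Suppose that~\ref{M1} fails for $B$ and $B'$. Take copies of $U_{1,2}$ on the pairs, coloops on $B\cap B'$, and loops elsewhere. If $J$ consists of the $\prec_B$-lesser element of each pair, then $B\sd J\in I(B)\cap I(B')$, a contradiction. If~\ref{M2} fails, then~\ref{M1} gives $e_i\prec_{A\sd e_{i+1}}e_{i+1}$ for all $i$. This contradicts~\eqref{eq:one} for $F=\{e_1,e_2,e_3\}$.
\end{proof}

For the converse we reduce to series-parallel matroids. A real function $h$ on the matroids with a given ground set and rank is \emph{valuative} if $\sum_j\lambda_jh(N_j)=0$ whenever the indicator functions of the base polytopes satisfy $\sum_j\lambda_j1_{P(N_j)}=0$. We need two known results. In the first, loops and coloops count as series-parallel.

\begin{theorem}[{Ferroni and Schr\"oter~\cite[Appendix~A]{FS}}]\label{thm:FS}
For every matroid $N$, the function $1_{P(N)}$ is an integer combination of functions $1_{P(N_j)}$, where each $N_j$ is a direct sum of series-parallel matroids and has the same ground set and rank as $N$.
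\end{theorem}

\begin{theorem}[Brylawski~\cite{Brylawski}]\label{thm:beta}
If $N$ is a connected series-parallel matroid with at least two elements, then the monomials $x$ and $y$ both have coefficient one in $T(N;x,y)$.
\end{theorem}

The next lemma is a standard fact about valuations (compare~\cite{AFR,DF}).

\begin{lemma}\label{lem:val}
For fixed $\prec$ and $J$, the functions $1$, $[g(N,\prec)=J]$ and $[g(N^*,\prec)=J]$ of $N$ are valuative.
\end{lemma}
\begin{proof}
The Euler characteristic is a linear functional on the span of the indicator functions of polytopes, equal to one on each non-empty polytope~\cite[Section~I.7]{Barvinok}. So the constant function is valuative, as is $[P(N)\cap H\ne\emptyset]$ for any closed half-space $H$. Let $w$ assign distinct positive powers of two to the elements, decreasing along $\prec$. Then $g(N,\prec)=J$ if and only if $P(N)$ meets $\{p:w\cdot p\ge w(J)\}$ but not $\{p:w\cdot p\ge w(J)+1\}$. This deals with the second function. For the third, use the fact that $g(N^*,\prec)$ is the complement of $g(N,\succ)$.
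\end{proof}

We can now prove our third main result.

\begin{theorem}\label{thm:main3}
A matroid rule is valid if and only if it is induced by a family of total orderings satisfying~\ref{M1} and~\ref{M2}. In that case~\eqref{eq:tutte} holds for every rank-$\rho$ matroid on $E$.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:nec}. So assume~\ref{M1} and~\ref{M2}, and let $m(M,A)$ be the number of bases $B$ of $M$ with $A\in I(B)$. By Example~\ref{eg:ZM} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:m}
m(M,A)=\sum_{B\in\cE}\big[A\sd B=g\big((M|A)^*\oplus M/A,\prec_B\big)\big].
\end{equation}
Suppose that $B$ and $B'$ both contribute. Apply Lemma~\ref{lem:match} separately to $(M|A)^*$ and $M/A$. This partitions $B\sd B'$ into reversed pairs, each lying within $A$ or within $E-A$, and each having one element in $A\sd B$ and one in $A\sd B'$. Such a pair has one element in $B$ and one in $B'$. By~\ref{M1}, $B=B'$. Hence $m(M,A)\le1$.

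Suppose for a contradiction that $m(M,A)=0$, and choose such a pair so that $M$ has as many connected components as possible. Let these be $K_1,\dots,K_c$. By~\eqref{eq:m}, $m(M,X)=m(M|X\oplus M/X,X)$ for every $X$. If $X$ is not a union of components, then $M|X\oplus M/X$ has more components than $M$, so $m(M,X)=1$. In particular, $A$ is a union of components.

We may assume that each $M|K_i$ is series-parallel. Indeed, replace $M|K_i$ by a variable matroid $N$ on $K_i$ of the same rank. Since $K_i$ lies within $A$ or within $E-A$, Equation~\eqref{eq:m} and Lemma~\ref{lem:val} show that $1-m(M,A)$ is a valuative function of $N$. By Theorem~\ref{thm:FS} it is non-zero for some direct sum $N$ of series-parallel matroids. This $N$ is connected, by the maximality of $c$. Make such a replacement for each $i$ in turn.

Let $r_i:=r(K_i)$ and $s_i:=|K_i|-r_i$. Consider the non-zero polynomial
\[W:=\sum_{B\in\cB(M)}\prod_{i=1}^cx_i^{|\act(B)\cap K_i\cap B|}\,y_i^{|(\act(B)\cap K_i)-B|},\]
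whose coefficients are non-negative. If $X\in I(B)$, then $X-B$ is a basis of $(M|X)^*$ and $B-X$ is a basis of $M/X$. So expanding in powers of $x_i-1$ and $y_i-1$ gives
\begin{equation}\label{eq:W}
W=\sum_{X\subseteq E}m(M,X)\prod_{i=1}^c(x_i-1)^{r_i-r(X\cap K_i)}(y_i-1)^{|X\cap K_i|-r(X\cap K_i)}.
\end{equation}
Put $T_i:=T(M|K_i;x_i,y_i)$. For $L\subseteq\{1,\dots,c\}$, put $d_L:=1-m(M,\bigcup_{i\in L}K_i)\in\{0,1\}$. Then
\[\prod_iT_i-W=\sum_Ld_L\prod_{i\in L}(y_i-1)^{s_i}\prod_{i\notin L}(x_i-1)^{r_i}.\]
For every basis $B$, the $\prec_B$-least element of $K_i$ is active. Also $T_i$ has no constant term. So the left side vanishes when $x_i=y_i=0$. For each $j$ the polynomials $(x_j-1)^{r_j}$ and $(y_j-1)^{s_j}$ are linearly independent, and it follows that
\[(-1)^{s_i}d_{L\cup\{i\}}+(-1)^{r_i}d_L=0\qquad\text{whenever }i\notin L.\]
Some $d_L$ equals one. Hence all of them do, and every $|K_i|$ is odd. Therefore
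\begin{equation}\label{eq:W2}
W=\prod_iT_i-\prod_iP_i,\qquad\text{where }P_i:=(x_i-1)^{r_i}+(y_i-1)^{s_i}.
\end{equation}

We examine monomials in~\eqref{eq:W2} that are products of one variable from each component. If $|K_i|=1$, then $T_i=P_i$ is a single variable, and we choose that variable. Call $K_i$ \emph{large} if $|K_i|\ge3$. In this case one of $r_i$ and $s_i$ is an odd number $a_i$, and the other is an even number $b_i\ge2$. The two variables have coefficients $a_i$ and $-b_i$ in $P_i$, in some order. Both have coefficient one in $T_i$, by Theorem~\ref{thm:beta}.

If no component is large, then $W=0$, which is false. If two components, say $K_1$ and $K_2$, are large, then $W$ has the negative coefficient $1-b_1b_2\prod a_i$, where the product is over the other large components. So exactly one component $K=K_i$ is large, and $1-a_i\ge0$. Thus $M|K$ is $U_{1,|K|}$ or $U_{|K|-1,|K|}$.

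Let $A_0$ be the set of coloops of $M$ in the first case, and its union with $K$ in the second. The bases of $M$ are the sets $A_0\sd e$ for $e\in K$, and $F(A_0\sd e,e)=K$. Write $e\to f$ if $e\prec_{A_0\sd e}f$. By~\ref{M1} this is a tournament on $K$, and by~\ref{M2} it is transitive. Its source $e$ is active for $A_0\sd e$, so $m(M,A_0)=1$. This contradicts the fact that every $d_L$ equals one.

Hence $m$ is identically one and the rule is valid. Equation~\eqref{eq:W} holds for every rank-$\rho$ matroid on $E$, and setting all $x_i=x$ and $y_i=y$ in it gives~\eqref{eq:tutte}.
\end{proof}

The requirement that a rule work for all matroids cannot be dropped.

\begin{example}\label{eg:u24}
For $U_{2,4}$ on $\{a,b,c,d\}$, choose active sets as follows.
\[\begin{array}{c|cccccc}
B&ab&bc&cd&ac&ad&bd\\ \hline
\act(B)&ab&b&c&bd&b&c\\
I(B)&[\emptyset,ab]&[c,bc]&[d,cd]&[ac,abcd]&[ad,abd]&[bd,bcd]
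\end{array}\]
The intervals partition $2^E$, and~\eqref{eq:tutte} holds. Suppose that these active sets came from a valid rule. Then $a\prec_{ab}d$, $b\prec_{ab}c$, $c\prec_{cd}b$ and $d\prec_{ac}a$. Applying~\ref{M1} to $ac$ and $cd$ gives $d\prec_{cd}a$. Now $\prec_{ab}$ and $\prec_{cd}$ reverse both $\{a,d\}$ and $\{b,c\}$, contrary to~\ref{M1}.
\end{example}

\section{Ribbon graphs and the topological transition polynomial}\label{sec:rg}
We finish by carrying Bernardi's idea of ordering edges along a tour~\cite{Bernardi} over to the topological transition polynomial~\cite{EMM}. Definitions concerning ribbon graphs may be found in~\cite[Section~6]{MMN}.

Let $\bG$ be a connected ribbon graph, orientable or not. A \emph{state} $T$ specifies for each edge $e$ whether it is kept, deleted, or given a half-twist. Thus states are the transversals of a $3$-carrier with one class $\omega_e$ for each edge. Let $b(T)$ be the number of boundary components of the resulting ribbon graph. The \emph{topological transition polynomial} is
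\[Q(\bG;\vx,t):=\sum_Tt^{b(T)}\vx_T.\]
If $b(B)=1$, edges $e$ and $f$ are \emph{interlaced} in $B$ if the boundary meets them in the cyclic order $efef$. Here a deleted edge is met along the arcs where it was attached.

By~\cite[Theorems~6.3 and~6.6 and Lemma~6.8]{MMN}, the states with $b(B)=1$ are the bases of a $3$-matroid $Z(\bG)$, and $Q(\bG;\vx,t)=t\,Q(Z(\bG);\vx,t)$. Moreover, $C(B,\omega_e)$ always exists, and it meets another class $\omega_f$ exactly when $e$ and $f$ are interlaced in $B$.

Choose a \emph{root}, that is, a point on the boundary of a vertex and on no edge, together with a direction along that boundary. For a state $B$ with $b(B)=1$, follow the boundary from the root. Call an edge \emph{initial} if it is not interlaced with any edge that is first met before it.

\begin{corollary}
For every root and every weighting $\kappa$,
\[Q(\bG;\vx,t)=t\sum_{B:\,b(B)=1}\ \prod_{e\text{ not initial}}\vx_{B_{\omega_e}}\prod_{e\text{ initial}}\big(\vx_{B_{\omega_e}}+t\,\kappa(\uB_{\omega_e},B_{\omega_e})\,\vx_{\uB_{\omega_e}}\big).\]
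\end{corollary}
\begin{proof}
For an arbitrary state, list the edges in the order in which they are first met along the boundary component through the root. Then append the remaining edges in some fixed order. Each entry of the list depends only on the states of the edges listed before it. So this order map comes from a two-ended decision tree that uses only the word \emph{bottom}. For a basis, the active classes are those of the initial edges. The result follows from Proposition~\ref{prop:tree} and Theorem~\ref{thm:main2}.
\end{proof}

\end{document}
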